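\documentclass[11pt]{article}

\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Cout}{\mathcal{C}^{\mathrm{out}}}
\newcommand{\Cin}{\mathcal{C}^{\mathrm{in}}}
\newcommand{\Cun}{\mathcal{C}^{\mathrm{un}}}
\newcommand{\Cstr}{\mathcal{C}^{\mathrm{sc}}}
\newcommand{\Cfin}{\widetilde{\mathcal{C}}^{\mathrm{un}}}
\newcommand{\psc}{p_{\mathrm{sc}}}
\newcommand{\eqd}{\overset{d}{=}}

\title{Bidirected Percolation with a Source at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

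\begin{document}

\maketitle

\begin{abstract}
In bidirected percolation, the two directions of every edge of a graph are opened independently with probability $p$. Liu, Rolla, and Shi proved that on amenable transitive graphs the threshold $\psc$ for an infinite strongly connected cluster equals the ordinary threshold $p_c$. They strengthened this to a structure theorem for all transitive graphs in the uniqueness phase.

We give a short, self-contained proof of both statements, based on a single exploration of a finite ball. It uses neither the FKG inequality, nor ergodicity, nor the Burton--Keane theorem, and it shows that the structure theorem holds without transitivity.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with a distinguished vertex $0$. Each edge $\{u,v\}$ carries two \textbf{arrows}, $(u,v)$ and $(v,u)$. In the \textbf{bidirected model}, all arrows are open independently with probability $p$. In the \textbf{undirected model}, which is Bernoulli bond percolation, the edges are open independently with probability $p$. We use $\Pb_p$ for both laws.

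The notation $x\leadsto y$ means that some path of open arrows, possibly of length zero, leads from $x$ to $y$. The \textbf{outward}, \textbf{inward}, and \textbf{strongly connected clusters} of $x$ are
\[
 \Cout_x=\{y: x\leadsto y\},\qquad
 \Cin_x=\{y: y\leadsto x\},\qquad
 \Cstr_x=\Cout_x\cap\Cin_x .
\]
For $A\subseteq V$, put $\Cout_A=\bigcup_{x\in A}\Cout_x$ and $\Cin_A=\bigcup_{x\in A}\Cin_x$. The cluster of $x$ in the undirected model is $\Cun_x$. All clusters are sets of vertices, viewed as random elements of $\{0,1\}^V$. The two thresholds are
\[
 p_c=\inf\{p:\Pb_p(|\Cun_0|=\infty)>0\},\qquad
 \psc=\inf\{p:\Pb_p(|\Cstr_0|=\infty)>0\}.
\]

We also give clusters to the point at infinity, by setting
\[
 \Cout_\infty=\{y:|\Cin_y|=\infty\},\qquad
 \Cin_\infty=\{y:|\Cout_y|=\infty\},\qquad
 \Cun_\infty=\{y:|\Cun_y|=\infty\}.
\]
Thus $\Cout_\infty$ consists of the vertices that can be reached from arbitrarily far away. Finally, let
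\[
 \cI=\Cout_\infty\cap\Cin_\infty,\qquad
 \Cfin_x=\Cun_x\setminus\Cun_\infty .
\]
A vertex belongs to $\cI$ when its inward and outward clusters are both infinite. The set $\Cfin_x$ equals $\Cun_x$ if that cluster is finite, and is empty otherwise.

\subsection{Threshold and structure of the infinite strongly connected cluster}

Write $\partial_E K$ for the set of edges with exactly one endpoint in $K$. The graph is \textbf{amenable} if $|\partial_E K|/|K|$ can be made arbitrarily small with $K\subseteq V$ finite and nonempty. The purpose of this note is to simplify the proofs of the following theorem of Liu, Rolla, and Shi~\cite{LRS} and of its refinement.

\begin{theorem}[{\cite[Theorem~1.3]{LRS}}]\label{thm:equality}
If $G$ is transitive and amenable, then $\psc=p_c$.
\end{theorem}

The refinement is \cite[Theorem~1.4]{LRS}, which we state without its transitivity assumption.

\begin{theorem}\label{thm:structure}
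Suppose that the undirected model on $G$ at parameter $p$ almost surely has exactly one infinite cluster. Then $\cI$ is almost surely an infinite strongly connected cluster, and there is no other. Furthermore, for each $x\in V$,
\begin{equation}\label{eq:laws}
 \Cout_{\cI}\eqd\Cin_{\cI}\eqd\Cun_\infty
 \qquad\text{and}\qquad
 \Cout_x\setminus\Cout_{\cI}\eqd\Cin_x\setminus\Cin_{\cI}\eqd\Cfin_x .
\end{equation}
\end{theorem}

In~\cite{LRS}, the graph is transitive and $p>p_u$, where $p_u$ is the infimum of the parameters that satisfy our hypothesis. On a transitive graph the hypothesis holds at every $p>p_u$~\cite{HP,Schonmann}, so Theorem~\ref{thm:structure} contains that statement. This is also how the condition $p>p_u$ is used in~\cite{LRS}.

\subsection{Infinity as a source}

Both theorems will be deduced from one identity, which holds on every $G$ and at every $p$.

\begin{proposition}\label{prop:sources}
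For all $a,b\in V\cup\{\infty\}$,
\begin{equation}\label{eq:sources}
 \bigl(\Cout_a,\ \Cout_b\setminus\Cout_a\bigr)
 \eqd
 \bigl(\Cin_a,\ \Cin_b\setminus\Cin_a\bigr)
 \eqd
 \bigl(\Cun_a,\ \Cun_b\setminus\Cun_a\bigr).
\end{equation}
\end{proposition}

We apply it to a vertex $x$ and to $\infty$, in both orders. The order $(x,\infty)$ gives the uniqueness in Theorem~\ref{thm:structure}. The order $(\infty,x)$ gives the existence and all of~\eqref{eq:laws}.

The proof in~\cite{LRS} has a separate argument for each of these parts. Uniqueness comes from exploring two infinite clusters in succession, and existence from the FKG inequality and ergodicity. The laws~\eqref{eq:laws} come from approximating $\Cout_{\cI}$ by the outward cluster of a large distant ball and bounding the errors in total variation. Theorem~\ref{thm:equality} is derived there from the FKG inequality and the uniqueness theorem of Burton and Keane~\cite{BK}. Here it needs only Proposition~\ref{prop:sources} and a count of components. We do not revisit the results of~\cite{LRS} that involve the triangle diagram.

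\begin{remark}
The case $a=b\in V$ of~\eqref{eq:sources} goes back to McDiarmid~\cite{McDiarmid}; see also Karp~\cite{Karp} and Linusson~\cite[Lemma~2.1]{Linusson}. Linusson~\cite[Lemma~2.2]{Linusson} also treats an outward and an inward cluster that are finite and disjoint. Alimohammadi, Borgs, and Saberi~\cite{ABS} use couplings of this kind to describe the giant strongly connected component in finite graphs. The device of exploring one outward cluster, and then a second in its complement, is taken from~\cite[Section~2]{LRS}. What we add is to let either source be the boundary of a growing ball, and to read the whole theorem off the resulting joint law.
\end{remark}

\subsection{Organization}

Section~\ref{sec:structure} contains the proofs of Proposition~\ref{prop:sources} and Theorem~\ref{thm:structure}, and Section~\ref{sec:equality} that of Theorem~\ref{thm:equality}. Appendix~\ref{app:dependent} concerns dependence between opposite arrows.

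\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

\subsection{The exploration}

\begin{proof}[Proof of Proposition~\ref{prop:sources}]
The first equality holds because reversing all arrows preserves $\Pb_p$. For the second, regard an undirected configuration as an arrow configuration by giving both arrows of an edge the state of that edge. In such a configuration $\Cout_a=\Cun_a$ for all $a\in V\cup\{\infty\}$. We must therefore show that $(\Cout_a,\Cout_b\setminus\Cout_a)$ has the same law in the two models.

Let $B_n$ be the ball of radius $n$ around $0$, with $n$ so large that $\{a,b\}\cap V\subseteq B_n$. Let $S_n(\infty)$ be the set of vertices at distance exactly $n$ from $0$, and let $S_n(x)=\{x\}$ for $x\in B_n$. For $c\in\{a,b\}$, let $R_n(c)$ be the set of vertices that can be reached from $S_n(c)$ along open arrows within $B_n$.

Fix an ordering of the arrows in $B_n$ and start with $A=S_n(a)$. As long as some untested arrow leads from $A$ to $B_n\setminus A$, test the first such arrow, and add its head to $A$ if it is open. When this stops, all arrows from $A$ to $B_n\setminus A$ are closed, so $A=R_n(a)$. Now add $S_n(b)$ to $A$ and continue with the same rule, ending with $A=R_n(a)\cup R_n(b)$.

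Once $(u,v)$ has been tested, $u$ stays in $A$, so $(v,u)$ is never tested. Each test thus concerns a new edge, and in either model it finds an open arrow with probability $p$, conditionally on the earlier answers. The answers determine the pair
\begin{equation}\label{eq:finite}
 \bigl(R_n(a),\ R_n(b)\setminus R_n(a)\bigr),
\end{equation}
so this pair has the same law in the two models.

It remains to let $n\to\infty$. Fix a configuration and a vertex $y$. We claim that, for all large $n$, we have $y\in R_n(c)$ if and only if $y\in\Cout_c$. For $c\in V$ this holds because paths are finite. Let $c=\infty$. If $\Cin_y$ is finite, then it misses $S_n(\infty)$ for large $n$, so $y\notin R_n(\infty)$. If $\Cin_y$ is infinite and $y\in B_n$, then an open path leads to $y$ from outside $B_n$. After its last visit to $S_n(\infty)$ this path stays in $B_n$, so $y\in R_n(\infty)$. This proves the claim. Hence, in both models, the finite-dimensional distributions of~\eqref{eq:finite} converge to those of $(\Cout_a,\Cout_b\setminus\Cout_a)$.
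\end{proof}

\subsection{Existence, uniqueness, and structure}

An \textbf{open ray} is a sequence of distinct vertices $x_0,x_1,\dots$ such that every $(x_i,x_{i+1})$ is an open arrow. By K\H{o}nig's lemma, an open ray starts at $x$ if and only if $x\in\Cin_\infty$. Let $D_{x,y}$ be the event that $x$ and $y$ lie in different infinite clusters of the undirected model.

\begin{lemma}\label{lem:orders}
The following hold for every $p$.
\begin{enumerate}
\item[$(i)$] Almost surely, every open ray has all but finitely many of its vertices in $\cI$.
\item[$(ii)$] For all $x,y\in V$, we have
$\Pb_p\bigl(x\in\Cin_\infty,\ y\in\Cout_\infty,\ x\not\leadsto y\bigr)=\Pb_p(D_{x,y})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:sources} with $(a,b)=(\infty,x)$, the set $\Cout_x\setminus\Cout_\infty$ has the law of $\Cfin_x$. Almost surely, it is therefore finite for every $x$. An open ray from $x$ lies in $\Cout_x\cap\Cin_\infty$, so its vertices outside this finite set belong to $\cI$. This is~$(i)$.

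For~$(ii)$, apply~\eqref{eq:sources} with $(a,b)=(x,\infty)$ to the event that the first set is infinite and the second contains $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Since $\Cin_\infty\eqd\Cun_\infty$ is almost surely nonempty, an open ray exists almost surely. By Lemma~\ref{lem:orders}$(i)$, the set $\cI$ is almost surely infinite.

Every $D_{x,y}$ has probability zero. By Lemma~\ref{lem:orders}$(ii)$, almost surely each vertex of $\Cin_\infty$ reaches each vertex of $\Cout_\infty$. For every $z\in\cI$, this gives $\Cout_z\supseteq\Cout_\infty$ and $\Cin_z\supseteq\Cin_\infty$. The opposite inclusions follow from $z\in\cI$ and the transitivity of $\leadsto$. Thus
\begin{equation}\label{eq:identify}
 \Cout_z=\Cout_\infty,\qquad \Cin_z=\Cin_\infty,\qquad \Cstr_z=\cI
 \qquad\text{for all } z\in\cI .
\end{equation}
So $\cI$ is an infinite strongly connected cluster. It is the only one, since any such cluster is contained in $\cI$ by definition. Finally, \eqref{eq:identify} shows that $\Cout_{\cI}=\Cout_\infty$ and $\Cin_{\cI}=\Cin_\infty$ almost surely, so~\eqref{eq:laws} follows from~\eqref{eq:sources} with $(a,b)=(\infty,x)$.
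\end{proof}

\section{Proof of Theorem~\ref{thm:equality}}\label{sec:equality}

The inequality $\psc\le p_c$ is immediate from Theorem~\ref{thm:structure} and the Burton--Keane theorem. We can do without the latter, because it is enough to rule out $D_{x,y}$ for adjacent vertices and for almost every $p$. This weaker fact is known from the theory of minimal spanning forests; see Alexander~\cite{Alexander} and Lyons, Peres, and Schramm~\cite[Propositions~3.5(c) and~3.6]{LPS}. The proof below is a direct version of their argument.

\begin{lemma}\label{lem:merging}
If $G$ is transitive and amenable, then for Lebesgue-almost every $p$ we have $\Pb_p(D_{x,y})=0$ for all $\{x,y\}\in E$.
\end{lemma}

\begin{proof}
Give the edges independent labels $U_e$, uniform on $[0,1]$. Call $e$ \textbf{merging} if its endpoints lie in different infinite components of $(V,\{f:U_f<U_e\})$. By transitivity, the expected number $m$ of merging edges at a vertex does not depend on the vertex.

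Let $K\subseteq V$ be finite. Starting from the edgeless graph on $K$, insert the edges with both endpoints in $K$ in increasing order of label, and count the components that touch $\partial_E K$. The count starts at no more than $|\partial_E K|$ and never increases. It drops by one whenever a merging edge is inserted, because the infinite components of its two endpoints must both leave $K$. So at most $|\partial_E K|$ merging edges have both endpoints in $K$. Counting these twice and the edges of $\partial_E K$ once gives $m|K|\le3|\partial_E K|$, and amenability forces $m=0$.

Let $e=\{x,y\}$. Given $U_e=p$, the edges with smaller labels form Bernoulli percolation with parameter $p$ on $E\setminus\{e\}$. Since $D_{x,y}$ requires $e$ to be closed,
\[
 \int_0^1\Pb_p(D_{x,y})\,dp
 \le\int_0^1\Pb_p(D_{x,y}\mid e\text{ is closed})\,dp
 =\Pb(e\text{ is merging})=0 .
\]
The lemma follows, as $E$ is countable.
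\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
We have $p_c\le\psc\le1$, because $\Cstr_0\subseteq\Cout_0\eqd\Cun_0$ and because $\Cstr_0=V$ at $p=1$. We may thus assume $p_c<1$. Take $p>p_c$ for which the conclusion of Lemma~\ref{lem:merging} holds. By Lemma~\ref{lem:orders}$(ii)$, almost surely any two adjacent vertices of $\cI$ reach each other. By Lemma~\ref{lem:orders}$(i)$, almost surely every open ray therefore has a tail within a single strongly connected cluster.

Since $\Cout_0\eqd\Cun_0$ and $p>p_c$, an open ray exists with positive probability, and hence so does an infinite strongly connected cluster. As $V$ is countable and $G$ is transitive, $\Pb_p(|\Cstr_0|=\infty)>0$. Such $p$ can be chosen arbitrarily close to $p_c$, so $\psc\le p_c$.
\end{proof}

\appendix

\section{Extension to dependent arrows}\label{app:dependent}

Suppose only that every arrow is open with probability $p$, and that the pairs of arrows on different edges are independent. The joint law within a pair is arbitrary and may vary from edge to edge. The exploration tests at most one arrow of each pair, so it still shows that the outward pair in~\eqref{eq:sources} has the law of the undirected pair. Reversing all arrows gives another model of this kind, so the same is true of the inward pair.

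The rest of Section~\ref{sec:structure} uses the law of the arrows only through~\eqref{eq:sources}. Theorem~\ref{thm:structure} therefore holds for all these models. In~\cite[Theorem~C.2]{LRS}, this was obtained by an additional argument, for laws invariant under a transitive group of automorphisms.

\end{document}
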